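\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\loc{{\text{\rm loc}}}
\def\phi{\varphi}
\def\d{\textup{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[A variational approach to hot spots]{A variational approach to the hot spots of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennedy and Rohleder showed that after an arbitrarily small perturbation of a compact metric graph, the first nontrivial eigenvalue of the standard Laplacian is simple and its eigenfunction has exactly one maximum and one minimum, both at vertices of degree one. We derive this theorem from a single minimisation problem, without genericity results or perturbation theory. The proof gives more: the original edge lengths stay unchanged, and it suffices to attach two pendant edges, whose lengths may be prescribed at will. We also give short direct proofs of the two other principal results of those authors, on the location of the hot spots and on graphs of a given topology.
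\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The long-time profile of the temperature in an insulated body is typically that of an eigenfunction for the first nontrivial Neumann eigenvalue. The hot spots problem asks where such an eigenfunction is largest and smallest; see \cite{BB99} for its history on domains. For the standard Laplacian on a metric graph $\Gamma$, with first nontrivial eigenvalue $\mu_2(\Gamma)$, the question was taken up by Kennedy and Rohleder, first on trees \cite{KR18} and then in general \cite{KR21}.

Our main concern is their theorem on the \emph{number} of hot spots \cite[Theorem~4.5]{KR21}. On a symmetric graph $\mu_2(\Gamma)$ may be multiple, and every point may be the maximum of some eigenfunction. The theorem says that small changes of the edge lengths, together with the addition of finitely many short pendant edges, produce a simple eigenvalue whose eigenfunction has one maximum and one minimum, both at vertices of degree one.

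The proof in \cite{KR21} has three stages. First, the eigenvalue is made simple by the genericity theorem of Berkolaiko and Liu \cite{BL17}, which extends work of Friedlander \cite{Fri05}. Next, each interior extremum is moved onto a new pendant edge, and the convergence theory for shrinking edges \cite{BLS19} is used to keep track of the eigenvalue. Finally, ties between vertices of degree one are broken pair by pair, by applying the genericity theorem to a family of auxiliary graphs. We know of no other proof.

We replace all three stages by one idea. Take two loose edges, and minimise the Rayleigh quotient under the rule that \emph{the first edge is attached where the test function is largest on $\Gamma$, and the second where it is smallest}. A minimiser can be taken monotone on the two edges, so that its extrema are at their tips. An elementary inequality then shows both that it is a second eigenfunction of the resulting graph and that there is no other, up to scalar multiples. Beyond the variational characterisation of $\mu_2$, the argument uses only compactness in $H^1$.

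The effect of relocating part of a graph according to the values of an eigenfunction has been studied before. Closest to our Lemma~\ref{lem:move} are the transplantation principle of Berkolaiko, Kennedy, Kurasov and Mugnolo \cite[Theorem~3.18]{BKKM19} and, for discrete graphs, the relocation of branches in \cite[Lemma~2.4]{FT13}; see also \cite[Theorem~2]{KMN13} on attaching a pendant edge. Optimising simultaneously over a function and the position of extra mass is familiar from the composite membrane problem \cite{CGIKO00}. That a weakly attached pendant vertex becomes an extremum of the Fiedler vector of a discrete graph is shown in \cite{LFG23}. To our knowledge, the two-sided minimisation problem used here, and its use to obtain simplicity, are new.

We also reprove the other two principal results of \cite{KR21}. The first confines the hot spots to the vertices of degree one and the doubly connected part of the graph. Its original proof is already short, but has to analyse a case of equality in the variational principle. We avoid this by truncating the eigenfunction at a positive level, an idea adapted from Fiedler's theorem on level sets of eigenvectors \cite{Fie75}. The second result places the hot spots on a graph of given topology by a choice of edge lengths. As in \cite{KR21} we make all but at most two edges short, but a direct estimate replaces the convergence theorem proved in the appendix of that paper.

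Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} states the results. The main theorem is proved in Section~\ref{sec:number} and the other two in Sections~\ref{sec:location} and~\ref{sec:topology}; these three sections are independent of each other. Section~\ref{sec:remarks} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Metric graphs and the standard Laplacian}

Throughout, $\Gamma$ is a connected metric graph with a finite, nonempty set of edges, each of finite positive length. Loops and parallel edges are allowed, and any interior point of an edge may be regarded as a vertex of degree two. We write $L(\cdot)$ for length and $\partial\Gamma$ for the set of vertices of degree one. An edge incident to $\partial\Gamma$ is \emph{pendant}. The \emph{doubly connected part} $\cD_\Gamma$ is the union of all cycles. Its interior $\interior\cD_\Gamma$ is the complement of the union of the closed bridges.

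All functions are real-valued. The space $H^1(\Gamma)$ consists of the continuous functions on $\Gamma$ which are of class $H^1$ on each edge. Every bounded sequence in it has a subsequence converging both weakly and uniformly. The standard Laplacian acts as $-f''$ on the edges, subject to continuity and to the Kirchhoff condition that the outgoing derivatives at each vertex sum to zero. Its eigenvalues are $0=\mu_1(\Gamma)<\mu_2(\Gamma)\le\dots$, and an eigenfunction $\psi$ for $\mu_2(\Gamma)$ satisfies
\begin{equation}\label{eq:weak}
 \int_\Gamma \psi' g'\,\d x=\mu_2(\Gamma)\int_\Gamma \psi g\,\d x\qquad\text{for all } g\in H^1(\Gamma).
\end{equation}

For a function $f$ with mean value $\langle f\rangle$ on a possibly disconnected graph $X$, we define the energy $E(f):=\int_X|f'|^2\,\d x$ and the variance
\begin{equation}\label{eq:variance}
 V(f):=\int_X\big(f-\langle f\rangle\big)^2\,\d x=\frac{1}{2L(X)}\int_X\int_X\big(f(x)-f(y)\big)^2\,\d x\,\d y .
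\end{equation}
Both are quadratic forms which do not change when a constant is added to $f$. For $X=\Gamma$, the variational characterisation states that $\mu_2(\Gamma)$ is the largest constant for which
\begin{equation}\label{eq:poincare}
 E(f)\ge\mu_2(\Gamma)V(f)\qquad\text{for all } f\in H^1(\Gamma),
\end{equation}
and that its eigenspace consists of the functions of mean zero giving equality. These standard facts, for which we refer to \cite{BK13}, are all that we use without proof.

\subsection{The hot spots}

As in \cite{KR21}, $M(\Gamma)$ denotes the set of points at which some eigenfunction for $\mu_2(\Gamma)$ has a global maximum, and $M_\loc(\Gamma)$ the set of points at which some such eigenfunction has a nonzero local maximum. Minima are included, since the sign of an eigenfunction may be reversed. As eigenfunctions have mean zero, $M(\Gamma)\subset M_\loc(\Gamma)$.

\section{Summary of results}
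\label{sec:main}

\subsection{On the number of hot spots}

Fix $a,b>0$. For $p,q\in\Gamma$, let $\Gamma_{p,q}$ be the graph obtained from $\Gamma$ by attaching the interval $I=[0,a]$ at $p$ and the interval $J=[0,b]$ at $q$, each by its endpoint $0$. We call the other endpoints the \emph{tips} of $I$ and $J$. The following is our main result.

\begin{theorem}\label{thm:main}
For every $\Gamma$ and all $a,b>0$ there exist $p,q\in\Gamma$ such that $\mu_2(\Gamma_{p,q})$ is simple and its eigenfunction, with a suitable sign, attains its maximum only at the tip of $I$ and its minimum only at the tip of $J$.
\end{theorem}

Choosing $a=b=\eps/2$ gives \cite[Theorem~4.5]{KR21} in the following stronger form.

\begin{corollary}\label{cor:main}
For every $\Gamma$ and $\eps>0$, one can attach two pendant edges of length less than $\eps$ to $\Gamma$, changing no other lengths, so that the resulting graph $\Gamma_\eps$ has a simple eigenvalue $\mu_2(\Gamma_\eps)$ and satisfies $M(\Gamma_\eps)\subset\partial\Gamma_\eps$ and $|M(\Gamma_\eps)|=2$.
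\end{corollary}

\subsection{On the location of the hot spots}

The next statement combines Theorems~4.9 and~6.1 of \cite{KR21}.

\begin{theorem}\label{thm:location}
Let $S$ be the set of points at which a given eigenfunction $\psi$ for $\mu_2(\Gamma)$ has a nonzero local maximum. Then $\Gamma\setminus S$ is connected. Consequently,
\[
 M(\Gamma)\subset M_\loc(\Gamma)\subset\partial\Gamma\cup\interior\cD_\Gamma .
\]
\end{theorem}

\subsection{Graph topology and hot spots}

For a finite connected discrete graph $\cG$, let $\partial\cG$ be the set of vertices of degree one and $\beta$ the first Betti number, that is, the number of edges outside a spanning tree. The following is \cite[Theorem~4.13]{KR21}.

\begin{theorem}\label{thm:topology}
In each of the following cases, the edges of $\cG$ can be given lengths so that the resulting metric graph $\Gamma$ has a simple eigenvalue $\mu_2(\Gamma)$ whose eigenfunction, with a suitable sign, attains
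\begin{enumerate}
\item[(i)] its maximum only on $\partial\Gamma$, if $|\partial\cG|\ge1$;
\item[(ii)] its maximum and minimum only on $\partial\Gamma$, if $|\partial\cG|\ge2$;
\item[(iii)] its maximum only in $\cD_\Gamma$, if $\beta\ge1$ and $\cG$ is not a cycle;
\item[(iv)] its maximum and minimum only in $\cD_\Gamma$, if $\beta\ge2$.
\end{enumerate}
\end{theorem}

\section{On the number of hot spots: proof of Theorem~\ref{thm:main}}
\label{sec:number}

We work on the disjoint union $X=\Gamma\sqcup I\sqcup J$, with $E$ and $V$ taken over $X$, and write $f_I,f_J$ for the restrictions of $f$ to $I,J$. The space $H^1(X)=H^1(\Gamma)\oplus H^1(I)\oplus H^1(J)$ contains all the spaces
\[
 H^1(\Gamma_{p,q})=\big\{f\in H^1(X): f_I(0)=f(p),\ f_J(0)=f(q)\big\}.
\]
We let each function choose its own points of attachment, by setting
\begin{gather*}
 K:=\Big\{f\in H^1(X): f_I(0)=\max_\Gamma f,\ f_J(0)=\min_\Gamma f\Big\},\\
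 \lambda:=\inf\big\{E(f): f\in K,\ V(f)=1\big\}.
\end{gather*}
Since $K$ is invariant under multiplication by positive numbers, $E\ge\lambda V$ on $K$.

\begin{lemma}\label{lem:min}
We have $\lambda>0$, and there exists $\psi\in K$ of mean zero with $E(\psi)=\lambda V(\psi)$ which is nondecreasing on $I$, nonincreasing on $J$, and satisfies
\begin{equation}\label{eq:strict}
 \int_I\psi\,\d x>0>\int_J\psi\,\d x .
\end{equation}
\end{lemma}

\begin{proof}
As $K$ is invariant under adding constants, we may take a minimising sequence of mean zero. It is bounded in $H^1(X)$, so a subsequence converges weakly and uniformly to some $f$. Uniform convergence gives $f\in K$ and $V(f)=1$, and weak lower semicontinuity then gives $E(f)=\lambda$. Since a function in $K$ of zero energy is constant, $\lambda>0$.

Define $\psi\in K$ by $\psi=f$ on $\Gamma$ and
\[
 \psi_I(x)=\max_\Gamma f+\int_0^x|f_I'|\,\d t,\qquad
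 \psi_J(x)=\min_\Gamma f-\int_0^x|f_J'|\,\d t .
\]
Then $E(\psi)=E(f)$, and the triangle inequality gives $|\psi(x)-\psi(y)|\ge|f(x)-f(y)|$ for all $x,y\in X$. By \eqref{eq:variance}, $V(\psi)\ge V(f)$, so $\psi$ is nonconstant and $E(\psi)=\lambda V(\psi)$. Subtract its mean. Every value of $\psi$ on $I$ is at least as large as every value off $I$, and $\psi$ is not constant. Hence its mean over $I$ exceeds its mean over $X$, which is zero. The same reasoning applies to $-\psi$ on $J$.
\end{proof}

The second lemma says that moving the two edges to the extrema of a function increases its variance, provided that its integrals over them have the right signs.

\begin{lemma}\label{lem:move}
Let $p,q\in\Gamma$, and let $f\in H^1(\Gamma_{p,q})$ have mean zero and satisfy $\int_I f\,\d x\ge0\ge\int_J f\,\d x$. Then $E(f)\ge\lambda V(f)$, and equality implies $f\in K$.
\end{lemma}

\begin{proof}
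Let $g$ equal $s:=\max_\Gamma f-f(p)\ge0$ on $I$, equal $t:=\min_\Gamma f-f(q)\le0$ on $J$, and vanish on $\Gamma$. Then $f+g\in K$, and since $f$ has mean zero,
\[
 V(f+g)=V(f)+2s\int_I f\,\d x+2t\int_J f\,\d x+V(g)\ge V(f)+V(g).
\]
Thus $E(f)=E(f+g)\ge\lambda V(f)+\lambda V(g)$. If $E(f)=\lambda V(f)$, then $g$ is constant, hence zero, and so $f\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi$ from Lemma~\ref{lem:min}, and let $p$ and $q$ be points at which $\psi|_\Gamma$ is maximal and minimal, respectively. Then $\psi\in H^1(\Gamma_{p,q})$.

\emph{Step 1: $\psi$ is an eigenfunction for $\mu_2(\Gamma_{p,q})$.} Put $Q:=E-\lambda V$, so that $Q(\psi)=0$, and let $f\in H^1(\Gamma_{p,q})$ have mean zero. By \eqref{eq:strict}, Lemma~\ref{lem:move} applies to $\psi\pm\tau f$ for small $\tau>0$. The parallelogram law gives
\[
 2\tau^2Q(f)=Q(\psi+\tau f)+Q(\psi-\tau f)\ge0 .
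\]
Hence $E\ge\lambda V$ on all of $H^1(\Gamma_{p,q})$, with equality at $\psi$. By the variational characterisation, $\lambda=\mu_2(\Gamma_{p,q})$ and $\psi$ is a corresponding eigenfunction.

\emph{Step 2: the extrema.} By the Neumann condition at the tips, every function in the eigenspace is a multiple of $\cos(\sqrt\lambda\,(a-x))$ on $I$ and of $\cos(\sqrt\lambda\,(b-x))$ on $J$. For $\psi$ these multiples are nonzero by \eqref{eq:strict}, so its monotonicity on $I$ and $J$ is strict. As $\psi\in K$, its maximum is attained only at the tip of $I$ and its minimum only at the tip of $J$.

\emph{Step 3: simplicity.} Let $\phi$ lie in the eigenspace. By Step~2, $\phi$ is a multiple of $\psi$ on each of $I$ and $J$. After subtracting a multiple of $\psi$ and possibly changing the sign, we may assume that $\phi=0$ on $I$ and $\int_J\phi\,\d x\le0$; we must show that $\phi=0$. The equality case of Lemma~\ref{lem:move} gives $\phi\in K$, so $\phi\le\phi_I(0)=0$ on $\Gamma$. Since $\phi$ has mean zero, it follows that $\phi=0$ on $\Gamma$ and $\int_J\phi\,\d x=0$. By \eqref{eq:strict}, the multiple of $\psi$ which $\phi$ equals on $J$ is zero as well.
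\end{proof}

\section{On the location of the hot spots: proof of Theorem~\ref{thm:location}}
\label{sec:location}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
Write $\mu=\mu_2(\Gamma)$. At a point $x\in S$ the outgoing derivatives of $\psi$ are nonpositive and sum to zero, so they all vanish. Thus $\psi$ equals $\psi(x)\cos(\sqrt\mu\,t)$ at small distance $t$ from $x$. It follows that $\psi(x)>0$ and that the maximum is strict. Moreover, $S$ is finite, since $\psi$ is sinusoidal on each edge.

Let $C$ be a component of $\Gamma\setminus S$, where we may assume $S\ne\emptyset$, and let $c>0$ be the least value of $\psi$ on $\overline C\cap S$. Set $g=\max\{c-\psi,0\}$ on $C$ and $g=0$ elsewhere. Then $g\in H^1(\Gamma)$ by the choice of $c$, and $g\not\equiv0$ because the maxima are strict. By \eqref{eq:weak},
\[
 \int_\Gamma|g'|^2\,\d x=-\int_\Gamma\psi'g'\,\d x=-\mu\int_\Gamma\psi g\,\d x
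 =\mu\int_\Gamma(g-c)g\,\d x<\mu\int_\Gamma g^2\,\d x .
\]
Two components would give two such functions, living on disjoint sets. A nontrivial linear combination of them with mean zero would contradict \eqref{eq:poincare}. Hence $\Gamma\setminus S$ is connected.

For $x\in S$, the set $\Gamma\setminus\{x\}$ contains $\Gamma\setminus S$ as a dense subset and is therefore connected too. But a point outside $\partial\Gamma\cup\interior\cD_\Gamma$ lies on a closed bridge and has degree at least two, so its removal disconnects $\Gamma$. Thus $S\subset\partial\Gamma\cup\interior\cD_\Gamma$.
\end{proof}

\section{Graph topology and hot spots: proof of Theorem~\ref{thm:topology}}
\label{sec:topology}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
The case of a single edge with distinct endpoints is trivial, and we exclude it. Fix a spanning tree, and call the $\beta$ edges outside it \emph{chords}; each of them lies on a cycle. Choose distinct edges $e_1,e_2$, each a pendant edge or a chord, such that $e_1$ is pendant in case (i), both are pendant in case (ii), $e_1$ is a chord in case (iii), and both are chords in case (iv). This is possible because a tree has at least two vertices of degree one, and a graph with $\beta=1$ which is not a cycle has at least one. Deleting $e_1$, $e_2$ and their endpoints of degree one leaves a connected subgraph $R$, possibly a single vertex.

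If $e_j$ is pendant, identify it with $[0,1]$, where $0$ is the vertex of degree one. If it is a chord, identify it with $[-1,1]$. Give $R$ total length at most $\delta\le1$. A test function of mean zero which vanishes on $R$ and is a multiple of $\cos(\pi x/2)$ on each $e_j$ shows that $k:=\sqrt{\mu_2(\Gamma)}\le\pi/2$.

Let $\psi$ be any eigenfunction for $\mu_2(\Gamma)$ with $\max|\psi|=1$. All implied constants below are absolute. As $E(\psi)\le k^2L(\Gamma)=O(1)$, the Cauchy--Schwarz inequality shows that $\psi$ varies by $O(\sqrt\delta)$ on $R$. On $e_j$ we have $\psi(x)=A_j\cos kx+B_j\sin kx$. If $e_j$ is pendant, then $B_j=0$. Otherwise, comparing the two endpoints gives $|B_j\sin kx|\le|B_j|\sin k=O(\sqrt\delta)$. Hence, for $j=1,2$,
\begin{equation}\label{eq:profile}
 \psi=A_j\cos kx+O(\sqrt\delta)\ \text{ on } e_j,\qquad
 \psi=A_j\cos k+O(\sqrt\delta)\ \text{ on } R.
\end{equation}
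The integral of $\psi$ over $e_j$ is $L(e_j)A_j(\sin k)/k$, and $(\sin k)/k\ge2/\pi$. Since $\psi$ has mean zero,
\begin{equation}\label{eq:balance}
 L(e_1)A_1+L(e_2)A_2=O(\delta).
\end{equation}
Averaging the second relation in \eqref{eq:profile} with weights $L(e_j)$ now gives $\psi=O(\sqrt\delta)$ on $R$. For small $\delta$, therefore, $\max_j|A_j|\ge1-O(\sqrt\delta)$. By \eqref{eq:balance} and $L(e_j)\in\{1,2\}$, the numbers $A_1,A_2$ then have opposite signs and modulus at least $1/3$.

In particular, no eigenfunction vanishes at the point $0$ of $e_1$, so $\mu_2(\Gamma)$ is simple. Choose the sign so that $A_1>0$. By \eqref{eq:profile}, $\psi\le O(\sqrt\delta)$ on $R\cup e_2$, so the maximum is attained only on $e_1$. If $e_1$ is pendant, then $\psi=A_1\cos kx$ there, and it is attained only at the vertex of degree one. The same reasoning applies to the minimum and $e_2$.
\end{proof}

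\section{Further remarks}
\label{sec:remarks}

The number of new edges in Corollary~\ref{cor:main} cannot be reduced in general. Indeed, $M(\Gamma_\eps)$ always contains at least two points, so two pendant edges are needed whenever $\partial\Gamma=\emptyset$.

Kennedy and Rohleder also conjecture that $|M(\Gamma)|=2$ for generic edge lengths, with no edges attached \cite[Section~8.1]{KR21}. The argument above relies on the freedom to move the new edges, and we make no claim about that conjecture.

\end{document}
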